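\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Gn}{\mathbf{G}_n}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tO}{\widetilde O}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The number of rounds of colour refinement on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all $3\le d\le n/2$, with high probability colour refinement turns every non-trivial initial colouring of the random regular graph $\mathcal G_{n,d}$ into a discrete one within $\diam+2$ rounds, and that the constant $2$ is best possible. When $d$ exceeds a fixed power of $\log n$, we determine the worst-case number of rounds exactly: it equals $\lceil\log_d n+3/2\rceil$, unless $\log_d n+3/2$ is within $O(\log\log n/\log d)$ of an integer.
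\end{abstract}

\section{Introduction}

{\it Colour refinement} (CR) is the basic subroutine of canonical labelling algorithms. Starting from a vertex colouring $C_0$ of a graph, it computes colourings $C_1,C_2,\ldots$, where $C_t(v)$ consists of $C_{t-1}(v)$ and the multiset of $C_{t-1}$-colours of the neighbours of $v$. A colouring is {\it discrete} if all its classes are singletons. If $C_0$ is isomorphism-invariant and $C_t$ is discrete, then sorting the colours labels the graph canonically.

On a regular graph, CR makes no progress unless $C_0$ is {\it non-trivial}, that is, has at least two classes. Let $R(G)$ be the least $t$ such that $C_t$ is discrete for every non-trivial $C_0$, with $R(G)=\infty$ if there is no such $t$. Let $\Gn\sim\mathcal G_{n,d}$ be a uniformly random $d$-regular graph on $[n]$, where $dn$ is even. CR produces the same partitions on a graph and on its complement, so we assume $d\le n/2$.

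Isaev, Makai, McKay, Pra{\l}at, Tan and Zhukovskii~\cite{IMM} proved that $R(\Gn)\le2\diam(\Gn)+3$ with high probability ({\it whp}), provided that $d$ exceeds a large constant. They suggested that the factor $2$ should be $1+o(1)$, and that the result should hold for all $d\ge3$. We obtain the optimal bound in terms of the diameter, over the whole range.

\begin{theorem}\label{thm:main}
Let $3\le d=d(n)\le n/2$ and $\Gn\sim\mathcal G_{n,d}$. Whp, for every non-trivial initial colouring, CR outputs a discrete colouring after at most $\diam(\Gn)+2$ rounds. The constant $2$ cannot be replaced by $1$.
\end{theorem}

Beyond polylogarithmic degrees we find the exact number of rounds.

\begin{theorem}\label{thm:exact}
There is a constant $C$ such that the following holds. Let $\log^Cn\le d\le n/2$ and $\xi=C\log\log n/\log d$. Then whp
$$
\left\lceil\log_dn+\tfrac32-\xi\right\rceil\le R(\Gn)\le\left\lceil\log_dn+\tfrac32+\xi\right\rceil .
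$$
\end{theorem}

For example, $R(\Gn)=3$ when $d\ge n^{2/3+\varepsilon}$, and $R(\Gn)=4$ when $n^{2/5+\varepsilon}\le d\le n^{2/3-\varepsilon}$. For $d=(1+o(1))n^\alpha$ with $0<\alpha<1$, Shimizu~\cite{Shimizu} showed that whp $\diam(\Gn)=\lfloor1/\alpha\rfloor+1$. This gives the following corollary, which contains the last assertion of Theorem~\ref{thm:main}.

\begin{corollary}
Let $d=(1+o(1))n^\alpha$, where $0<\alpha<1$. Whp $R(\Gn)=\diam(\Gn)+1$ if the fractional part of $1/\alpha$ is less than $1/2$, and $R(\Gn)=\diam(\Gn)+2$ if it is greater than $1/2$.
\end{corollary}

\begin{remark}
We do not determine $R(\Gn)$ inside the narrow windows left by Theorem~\ref{thm:exact}, or for $d<\log^Cn$. In particular, we do not claim that $\diam(\Gn)+2$ is attained for every individual fixed $d$.
\end{remark}

\paragraph{Related work.}
The study of CR on random graphs began with Babai, Erd\H os and Selkow~\cite{BES}, and canonical labelling of $\mathcal G(n,p)$ is now understood for all $p$~\cite{AKM,VZ}. Sparse random regular graphs were treated by Bollob\'as~\cite{Bol} and Ku\v cera~\cite{Kucera}. On arbitrary graphs CR may need $n-1$ rounds~\cite{KM}.

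The closest work is~\cite{IMM}. From it we take an expansion lemma, and the plan of spreading one coincidence of colours to many pairs of vertices before applying anti-concentration. The trades used below are a standard operation; see Cook~\cite{Cook} for their use in anti-concentration. The entropy count in Section~\ref{sc:fixed-large} is of the kind used by Backhausz and Szegedy~\cite{BS}. Our lower bound requires an exact solution of a large random system of integer equations. Such solutions are often found by Fourier analysis~\cite{KLP}. We use instead the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} and a coupling of McDiarmid~\cite{McD}, tools that are also used for rainbow thresholds.

\paragraph{Proof strategy.}
Put $k=d-1$. The exponent $3/2$ has a simple explanation. After two rounds, a vertex knows a histogram of degrees with about $\sqrt d$ cells. The equality $C_T(u)=C_T(v)$ forces about $d^{T-2}$ pairs of histograms to agree, which amounts to $d^{T-3/2}$ equations. The initial colouring has $n$ bits with which to satisfy them. We show that this count is correct in both directions.

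\begin{theorem}\label{thm:upper}
Let $d_0$ be large enough and $d_0\le d\le n/2$. If $T$ is an integer with $k^{T-3/2}\ge n\log n$, then whp $R(\Gn)\le T$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $C$ be large enough and $\log^Cn\le d\le n/2$. If $T$ is an integer with $d^{T-3/2}\le n/\log^Cn$, then whp $R(\Gn)>T$.
\end{theorem}

For small $d$ constant factors matter. We handle them by a Poisson approximation for the short walks from $u$ to the initial colour class.

\begin{theorem}\label{thm:fixed}
For every fixed $d\ge3$ there is $\varepsilon>0$ such that, if $T$ is an integer with $\frac d{d-2}k^{T-2}\ge(2-\varepsilon)n\log n$, then whp $R(\Gn)\le T$.
\end{theorem}

We also need the following sharp form of the diameter lower bound of Bollob\'as and Fernandez de la Vega~\cite{BV}.

\begin{lemma}\label{lm:diam}
Let $\varepsilon>0$ and $3\le d\le\log^3n$. Whp $\frac d{d-2}k^{\diam(\Gn)}\ge(2-\varepsilon)n\log n$.
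\end{lemma}

Theorems~\ref{thm:upper} and~\ref{thm:lower} imply Theorem~\ref{thm:exact}. The bound in Theorem~\ref{thm:main} follows from Lemma~\ref{lm:diam} together with Theorem~\ref{thm:fixed} when $d<d_0$, and together with Theorem~\ref{thm:upper} when $d_0\le d\le\log^3n$. For larger $d$, apply Theorem~\ref{thm:upper} with the trivial bound $k^{\diam(\Gn)}\ge n/2$.

\paragraph{Organisation.}
Section~\ref{sc:pre} collects tools and proves Lemma~\ref{lm:diam}. Theorems~\ref{thm:upper}, \ref{thm:fixed} and~\ref{thm:lower} are proved in Sections~\ref{sc:upper}, \ref{sc:fixed} and~\ref{sc:lower}, respectively. Section~\ref{sc:plant} proves the planting lemma behind the lower bound.

\paragraph{Notation.}
We write $B_r(W)$ and $S_r(W)$ for the ball and the sphere of radius $r$ around a set $W$, with $B_{-1}(W)=\varnothing$. The {\it atoms} of a random variable are its point probabilities.

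If $U$ is a union of $C_t$-classes, then $C_{t+j}$ refines the $j$th colouring obtained from the partition $U\sqcup([n]\setminus U)$. So we only consider initial partitions of this form, with $1\le s:=|U|\le n/2$. Put $\Lambda=\log(en/s)$. Then $n^2\binom ns\le e^{3s\Lambda}$, and $\sum_se^{-cs\Lambda}\to0$ for every $c>0$.

All walks are non-backtracking. If $C_T(u)=C_T(v)$, then induction on the length gives an isomorphism between the trees of walks of length at most $T$ from $u$ and from $v$, such that the ends of a walk of length $j$ and of its image have the same $C_{T-j}$-colour.

\section{Preliminaries}\label{sc:pre}

\subsection{Exposing Edges}

The next estimate is a standard application of switchings; compare~\cite{McKay}.

\begin{lemma}\label{lm:expose}
Let $F$ be a subgraph of some $d$-regular graph on $[n]$, let $d_x=d-\deg_F(x)$, and suppose that $\zeta=(|E(F)|+d^2)/(dn)$ is small enough. Then, for $xy\notin F$,
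$$\Pb(xy\in\Gn\mid F\subseteq\Gn)=(1+O(\zeta))\frac{d_xd_y}{dn}.$$
\end{lemma}

\begin{proof}
We compare the graphs containing $F$ with and without $xy$, switching only edges outside $F$. Replacing $xy,zw$ by $xz,yw$ can be done in $(1-O(\zeta))dn$ ways and reversed in at most $d_xd_y$ ways. Replacing $xx',yy',zz'$ by $xy,x'z,y'z'$, where $z,z'\notin B_1(\{x',y'\})$, can be done in $(1-O(\zeta))d_xd_ydn$ ways and reversed in at most $(dn)^2$ ways.
\end{proof}

Thus a uniformly chosen unrevealed edge at $x$ ends at such a vertex $y$ with probability $(1+O(\zeta))d_y/(dn)$. A {\it collision} is a revealed edge that ends at a vertex seen before.

\subsection{Expansion Properties}

Let $c_0>0$ be a small constant, let $K_*$ be any constant, and let $d_0\le d\le n/2$ with $d_0$ large. Whp $\Gn$ is {\it good}, meaning that it has the following properties.
\begin{itemize}
\item[(P1)] All non-trivial adjacency eigenvalues are $O(\sqrt d)$ in absolute value.
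\item[(P2)] If $r\ge1$ and $|W|dk^{r-1}\le c_0n$, then $|S_r(W)|\ge0.999|W|dk^{r-1}$.
\item[(P3)] Any two vertices have at most $2d/3$ common neighbours, and at most $0.002d$ if $d\le c_0n/2$.
\item[(P4)] If $|W|\le K_*n/d$, then $|[n]\setminus B_1(W)|\ge\beta n$, where $\beta=\beta(K_*)>0$.
\end{itemize}
For (P1) see~\cite{CGJ,TY}. Property (P2) is~\cite[Lemma 16]{IMM}. It implies that all but a $0.002$ fraction of the walks of length $r$ from $W$ are {\it private}: their end is the end of no other walk of length at most $r$ from $W$. It also gives (P3) for $d\le c_0n/2$.

For $d\ge c_0n/2$, whp $\Gn\subseteq\mathcal G(n,1.1d/n)$ under a suitable coupling~\cite{BIM}, and Chernoff's bound gives (P3) and (P4). To prove (P4) for smaller $d$, reveal the at most $K_*n$ edges at $W$. By Lemma~\ref{lm:expose}, reducing the number of unseen vertices from $2^{-i}n$ to $2^{-i-1}n$ takes at least $n/8$ steps, except with probability $e^{-\Omega(2^{-i}n)}$. Apply this for $i\le8K_*+2$ and take a union bound over the $e^{o_d(1)n}$ sets $W$.

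\begin{lemma}\label{lm:mix}
A good graph has the following properties.
\begin{itemize}
\item[(a)] If $|E|\le n/100$, then only $O(|E|/d)$ vertices have more than $d/10$ neighbours in the vertex set $E$.
\item[(b)] Let $X,P\subseteq[n]$, and let $x,x'$ be uniformly random distinct elements of $X$. With probability $1-O(n^2/(d|X||P|))$, the size of $P\cap N(x)\setminus N(x')$ lies between $d|P|/(4n)$ and $2d|P|/n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho=d/n$, and let $M$ be the adjacency matrix with $\rho$ subtracted from every entry, so that $\|M\|^2=O(d)$. Part (a) follows from $\|M\mathbf 1_E\|^2=O(d|E|)$. In (b), the size is $\sum_{y\in P}(\rho+M_{xy})(1-\rho-M_{x'y})$. The constant term is $\rho(1-\rho)|P|$, and the linear terms have second moment $O(d|P|/|X|)$. So does the bilinear term, since the $X\times P$ submatrix $M'$ satisfies $\|M'M'^{\mathsf T}\|_F^2\le\|M\|^2|X||P|$. Now apply Chebyshev's inequality.
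\end{proof}

\subsection{Trades and Anti-concentration}

Fix disjoint pairs $\{x,x'\}$ of vertices and disjoint vertex sets, called {\it pools}, that avoid all the pairs. For a pair and a pool, let $D$ be the set of vertices of the pool adjacent to exactly one of $x,x'$. A {\it trade} redistributes $D$ between $x$ and $x'$, keeping the sizes of the two shares. Trades divide the $d$-regular graphs into equivalence classes. In a uniformly random member of a class, all redistributions are uniform and independent. This remains true if the pairs and pools are functions of the graph that no trade changes.

Suppose that some vertices of $D$ are marked. The number of marked vertices in the share of $x$ is hypergeometric. Its variance is at least $\gamma j/4$ if both shares have size at least $\gamma|D|$ and $D$ has at least $j$ marked and $j$ unmarked vertices. A hypergeometric variable is a sum of independent Bernoulli variables~\cite{VM}. Hence a sum of independent hypergeometric variables of total variance $V$ has atoms $O(V^{-1/2})$.

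\begin{lemma}\label{lm:hist}
Let $q,a$ be positive integers and let $Y_1,\ldots,Y_N$, $N\ge2qa$, be independent, finitely supported random integer vectors. Suppose that the possible values of each $Y_i$ are linearly independent and have probabilities at most $1/q$. Then $\sum Y_i$ has atoms at most $e\sqrt{qa}\,(2\pi a)^{-q/2}$.
\end{lemma}

\begin{proof}
We may assume $N=2qa$. Each $Y_i$ is a mixture of uniform distributions on $q$ values, so we may assume that it is such a distribution. By Fourier inversion and H\"older's inequality, the atoms are at most $\mathbb E|q^{-1}\sum_{j\le q}z_j|^{2qa}$, where the $z_j$ are independent and uniform on the unit circle. This is the probability that two independent uniform multinomial vectors with $qa$ trials and $q$ cells coincide. It is at most $(qa)!/(a!^qq^{qa})$, and Stirling's formula completes the proof.
\end{proof}

\subsection{The Diameter}

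\begin{proof}[Proof of Lemma~\ref{lm:diam}]
Assume $\varepsilon<1$, and let $r$ be the largest integer with $\mu:=\frac d{d-2}k^r/n<(2-\varepsilon)\log n$. Reveal the balls of radius $\ell=\lfloor\frac\varepsilon{10}\log_kn\rfloor$ around $\lceil n^{1-\varepsilon/4}\rceil$ vertices. Whp at least half of the balls are involved in no collision. Condition on the outcome, and call the centres of these balls roots. We claim that $i\in\{1,2\}$ given pairs of roots are all at distance more than $r$ with probability $(1+o(1))e^{-i\mu}$. There are $\Omega(n^{2-\varepsilon/2})\gg e^\mu$ pairs of roots, so the lemma then follows from Chebyshev's inequality.

Continue the search from the roots involved, up to depth $\lceil r/2\rceil$. In round $j$, take them in a fixed order and reveal the edges at depth $j$ of each search tree, not extending the trees through collisions. Then reveal the remaining edges at vertices within distance $j$ of these roots. Each step is a collision with probability at most $n^{-\varepsilon/10}$. So, with probability $1-n^{-10}$, every round $j$ has at most $n^{-\varepsilon/20}k^j$ collisions. In that case only an $n^{-\Omega(1)}$ fraction of the walks of any given length from a root use a collision.

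Consider a given pair of roots, and count the pairs of half-edges that some step could join to connect them by a path of length at most $r$. For each length $m\in(2\ell,r]$, the order of the search offers exactly one combination of depths in the two trees, and hence $(1-n^{-\Omega(1)})d^2k^{m-1}$ pairs. Walks that use a collision add at most $n^{-\Omega(1)}k^r$ pairs. Each pair is offered once and is joined with probability $(1\pm n^{-\Omega(1)})/(dn)$. Thus the conditional probabilities of creating a short path are $n^{-\Omega(1)}$ at each step, and they add up to $i\mu+o(1)$. This proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sc:upper}

We choose a small constant $c_1\ll c_0$, then large constants $K\ll K'\ll K_*$, and finally $d_0$. In this section $o(1)$ denotes a quantity that is arbitrarily small when $d_0$ and $n$ are large. It suffices to show, for fixed $U$ and $u\ne v$, that
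\begin{equation}\label{eq:goal}
\Pb\bigl(\Gn\text{ is good and }C_T(u)=C_T(v)\bigr)\le e^{-4s\Lambda}.
\end{equation}

\subsection{Many Pairs of Equal Colour}

\begin{lemma}\label{lm:pairs}
Let $1\le m\le c_1n$. Let $\ell=0$ if $m=1$, and otherwise let $\ell$ be the least integer with $k^\ell\ge100m$. Put $I_0=B_{\ell-1}(\{u,v\})$, so that $|I_0|\le300m$. The edges touching $I_0$ determine a family of $d^{O(m)}$ pairs $(Z,f)$, with $Z\subseteq[n]\setminus I_0$, $|Z|=m$ and $f:Z\to[n]\setminus Z$, that has the following property. If the graph is good, $T\ge\ell$ and $C_T(u)=C_T(v)$, then some member satisfies $C_{T-\ell}(z)=C_{T-\ell}(f(z))$ for all $z\in Z$.
\end{lemma}

\begin{proof}
For $m=1$ take $Z=\{u\}$ and $f(u)=v$. Otherwise consider the isomorphism between the two trees of walks. We find $3m$ walks of length $\ell$ from $u$ with distinct ends $z\notin I_0$, whose images have ends $f(z)\ne z$.

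For $\ell=1$, use $N(u)\setminus B_1(v)$ and (P3). For $\ell\ge2$ we have $k<100m$. By (P2) for $\{u,v\}$ and Lemma~\ref{lm:mix}(a), we can choose $\lceil10m/d\rceil$ private walks of length $\ell-1$ from $u$ whose ends have at most $d/10$ neighbours in $I_0$. Let $Y$ be the set of their ends and $Y'$ the set of ends of their images. These sets are disjoint. By (P2) for $Y\cup Y'$, at least $3m$ vertices outside $I_0$ have a neighbour in $Y$ and none in $Y'$. They provide the required walks.

The graph with edges $\{z,f(z)\}$ is $3$-colourable, so some $m$ of the ends form a set $Z$ disjoint from $f(Z)$. Finally, there are $d^{O(k^{\ell-1})}=d^{O(m)}$ choices for the isomorphism up to length $\ell-1$, and $d^{O(m)}$ choices for the $m$ walks and the last steps of their images.
\end{proof}

We shall reveal the edges touching $I_0$ and take a union bound over $(Z,f)$. No trade used after that point changes these edges.

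\subsection{Large Colour Class}

Suppose that $\theta:=sd/n\ge K$. Let $g(y)=|N(y)\cap U|$, and let $q=\lfloor c\sqrt\theta\rfloor$ for a small absolute constant $c$. We add the following property to the definition of a good graph.

\begin{claim}
Whp, for every such $U$ and every set $Q$ of $q$ integers, fewer than $n/4$ vertices $y\notin U$ satisfy $g(y)\in Q$.
\end{claim}

\begin{proof}
Fix $U$, $Q\subseteq\{0,\ldots,d\}$, and $Y\subseteq[n]\setminus U$ of size $2\lfloor n/8\rfloor$. Pair up $Y$ at random and trade in the pool $[n]\setminus Y$, with $U$ marked. Apply Lemma~\ref{lm:mix}(b) to $U$ and to $[n]\setminus(U\cup Y)$. For a good graph, with probability at least $1/2$, half of the pairs have variance $\Omega(\theta)$. Hence the probability that $\Gn$ is good and $g(Y)\subseteq Q$ is at most $2(O(c))^{n/20}\le20^{-n}$. There are at most $2^{2n+d+1}$ choices of $U,Y,Q$.
\end{proof}

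Apply Lemma~\ref{lm:pairs} with $m=\lfloor\min\{c_1n,k^{T-2}/100\}\rfloor$, so that $\ell\le T-2$, and fix $(Z,f)$. Consider the level sets of $g$ outside $U$. After discarding the $q$ largest, we are left with at least $n/4$ vertices, in level sets of size at most $n/q$. Delete $I_0\cup Z\cup f(Z)$ and merge what remains into sets $P_1,\ldots,P_{2q'}$ of sizes in $[n/q,2n/q]$, where $q'=\Omega(q)$.

Choose at random $\lfloor m/4\rfloor$ disjoint pairs in the larger of $Z\cap U$ and $Z\setminus U$. Trade in the pools $P_{2i-1}\cup P_{2i}$, with $P_{2i}$ marked. These trades preserve $g$, and hence the pools and the colours $C_2(f(z))$. Since $nq/(dm)=o(1)$, Lemma~\ref{lm:mix}(b) shows that, for a good graph, with probability at least $1/2$, half of the combinations of a pair and a pool have variance $\Omega(d/q)=\Omega(\sqrt d)$.

The equality $C_2(x)=C_2(f(x))$ prescribes every $|N(x)\cap P_{2i}|$. Thus the probability in~\eqref{eq:goal} is at most
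$$d^{O(m)}d^{-\Omega(m\sqrt\theta)}=d^{-\Omega(m\sqrt\theta)}.$$
Either $m=\Omega(n)$, or $m\sqrt\theta=\Omega(\sqrt{sn}\log n)$. In both cases $m\sqrt\theta=\Omega(s\Lambda)$, and~\eqref{eq:goal} follows.

\subsection{Small Colour Class}

Now let $s<Kn/d$. Passing to a subsequence, we assume that either $d/n\to0$ (the sparse case) or $d=\Theta(n)$ (the dense case).

\paragraph{Parameters.}
Let $r$ be the least integer with $\theta:=sk^r/n\ge K$. Then $r\ge2$, $\theta<Kk$ and $\frac12\log d\le\Lambda\le2r\log d$. Apply Lemma~\ref{lm:pairs} with
$$m=\bigl\lceil s\Lambda/\sqrt{\theta\log d}\,\bigr\rceil .$$
We have $k^{T-r-1}\ge s\log n/\sqrt{K\theta}$. This exceeds $1/k$, and it exceeds $100m$ if $m\ge2$. Hence $\ell\le T-r-1$. Fix $(Z,f)$. We must bound the probability that $C_{r+1}(z)=C_{r+1}(f(z))$ for all $z\in Z$.

Write $r=h+b$, $L=mk^h$ and $M=sk^b$, where $b$ is the least integer for which $M\ge K'L/d$. Since $1/\Lambda\le s/m\le\sqrt{2\theta}$, this inequality fails for $b\le0$ and holds for $h=1$. Therefore
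$$h,b\ge1,\qquad K'L/d\le M\le K'dL,\qquad LM=m\theta n.$$
In the dense case $s=O(1)$ and $m=h=b=1$. In the sparse case $L\le c_1n$ and $M\le K_*n/2$. Indeed, if $r=2$, then $M\le Kn$ and $L\le k+\sqrt{sn}\,\Lambda=o(n)$. If $r\ge3$, then $sk^2<Kn$ and $m\theta\le2K^2n/d$, so $L^2\le2K^2n^2/K'$ and $M^2\le2K^2K'n^2$.

If $\theta\le\sqrt d$, then $M=\theta n/k^h=o(n)$, and the constants in the anti-concentration estimates below are absolute. Otherwise they may depend on the constants already chosen, and on $\liminf d/n$ in the dense case. This is harmless because $\theta$ is then as large as we wish.

\paragraph{The statistic.}
Let $B=B_{b-1}(U)$, so that $|B|\le2M/d$. Let $w(x)$ be the number of neighbours $y\notin B$ of $x$ that have a neighbour in $B\setminus\{x\}$. It is determined by $C_{b+1}(x)$. A {\it branch} at $z$ is the set of the $k^{h-1}$ walks of length $h$ from $z$ with a given first edge. Its {\it value} is the sum of $w$ over their ends. The multiset of values of the branches at $z$ is determined by $C_{r+1}(z)$.

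Let $I=I_0\cup B_{h-1}(Z\cup f(Z))$. Then $|I|=O(L/d)$ and $|B_{b-2}(U)|=o(L)$. By (P2), or (P3) in the dense case, at least $L/4$ walks of length $h$ from $Z$ are private with respect to $Z\cup f(Z)$ and end outside $I\cup B_{b-2}(U)$. So for some $j\in\{b-1,b,b+1\}$, at least $L/12$ of their ends $x$ satisfy $\min\{\dist(x,U),b+1\}=j$. We fix $j$, losing a factor of $3$, and call these ends {\it usable}.

At least $md/30$ branches have at least $t:=\lceil k^{h-1}/30\rceil$ usable ends. Let $\varepsilon$ be a small constant. By a fixed rule, select $J=\lceil\varepsilon md\rceil$ disjoint {\it couples} of such branches, the two branches of a couple starting at the same vertex. Select $t$ usable ends in each of these branches, and pair them across each couple. Let $X$ be the set of selected ends, so that $|X|\le5\varepsilon L$. In the dense case, after fixing $X$, we choose the couples at random.

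We trade in the pool $Y=[n]\setminus E$, where $E=I\cup B\cup X$. These trades preserve $B$, the numbers $|N(y)\cap B|$, and all the choices just made. They also preserve $w$ outside $X$, because paired vertices have the same $j$. For a pair $\{x,x'\}$, mark the vertices that have a neighbour in $B\setminus\{x,x'\}$. Then $w(x)$ is a constant plus the number of marked vertices in the share of $x$. A couple is {\it rich} if the variances of its pairs add up to at least $\gamma\theta$, for a suitable constant $\gamma>0$.

\begin{claim}\label{cl:rich}
In the sparse case, the probability that $\Gn$ is good and fewer than $\gamma J$ couples are rich is $e^{-\Omega(J)}$. In the dense case, every good graph has $\gamma J$ rich couples with probability at least $1/2$.
\end{claim}

\begin{proof}
Reveal the edges touching $I\cup B_{b-2}(U)$, and also those touching $B$ if $j\ge b$. This determines $X$. Reveal the remaining edges touching $B\setminus X$. Let $P_1$ be the set of vertices of $Y$ with a neighbour in $B\setminus X$, and let $P_0=Y\setminus P_1$. By (P4), $|P_0|=\Omega(n)$. In the dense case $j\ne b-1$ and $|P_1|\ge d/2$, so Lemma~\ref{lm:mix}(b) proves the claim.

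Consider the sparse case and put $p=\min\{1,M/n\}$. By (P2), $|S_b(U)|\ge0.99M$ if $M\le c_0n/2$. Otherwise, applying (P2) to a subset of $S_{b-1}(U)$ gives $|S_b(U)|\ge c_0n/4$. If $j=b$, then $|X|\le60\varepsilon|S_b(U)|$. If $j=b-1$, then $d|X|\le120\varepsilon M$. Also $|I|=O(\min\{M/K',n/d\})$. Hence
$$|P_1|\ge|S_b(U)|-|I|-|X\cap S_b(U)|-d|X\cap B|\ge0.9|S_b(U)|=\Omega(pn).$$

Reveal the remaining edges at $X$ couple by couple and pair by pair, taking $x'$ before $x$. A pair is {\it fair} if, after the turn of $x'$, this vertex has at least $d/2$ neighbours in $Y$ and $x$ has at least $d/2$ unrevealed edges. In a good graph the following statements hold throughout. We stop the process if one of them is seen to fail.
\begin{itemize}
\item All but $o(L)$ pairs are fair, by Lemma~\ref{lm:mix}(a) for $E$.
\item Only $O(|E|/d)\le|P_i|/4$ vertices of $P_i$ have more than $d/10$ revealed edges.
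\item At most $2d$ vertices of $P_0$, and by (P3) at most $\min\{2d,0.004d|B|\}\le|P_1|/4$ vertices of $P_1$, are adjacent to $x$ or $x'$.
\end{itemize}
By Lemma~\ref{lm:expose}, each edge revealed at $x$ ends in $P_1\setminus N(x')$ with probability $\Omega(p)$, and in $P_0\setminus N(x')$ with probability $\Omega(1)$.

For a fair pair, let $\xi_1$ count the hits of the first kind among the first $\lfloor d/4\rfloor$ edges, and $\xi_0$ the hits of the second kind among the next $\lfloor d/4\rfloor$. For a small constant $\gamma'$, define its {\it score} to be $\min\{\xi_1,\gamma'd\}$ if $\xi_0\ge\gamma'd$, and $0$ otherwise. The scores dominate independent variables with mean $\Omega(dp)$ and second moment $O(dp+d^2p^2)$. Since $tdp=\Theta(\theta)$, the Paley--Zygmund inequality shows that a couple with at least $t/2$ fair pairs has total score $\Omega(\theta)$ with probability $\Omega(1)$. So, except with probability $e^{-\Omega(J)}$, there are $\Omega(J)$ couples of score $\Omega(\theta)$. The constants here do not depend on $\varepsilon$.

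If $j\ge b$, then $P_1$ is marked and $P_0$ is unmarked. A pair of positive score has two shares of size $\Omega(d)$, by (P3), so its variance is at least a constant times its score.

If $j=b-1$, a vertex of $P_0$ can become marked by having two neighbours in $X$. The number of edges from $X$ that end at a vertex of $P_0$ already adjacent to $X$ is dominated by $\Bin(d|X|,2d|X|/n)$. This is $O(\varepsilon J\theta)$, except with probability $e^{-\Omega(\varepsilon J\theta)}$. Each such edge costs at most two units of score. For small $\varepsilon$, there are therefore still $\Omega(J)$ rich couples.
\end{proof}

Consider a trade class with at least $\gamma J$ rich couples. The values of the branches at $f(Z)$ are fixed. The couples contribute independently to the multisets at $Z$, each giving an unordered pair of values with a fixed sum. For a rich couple this pair has atoms $O(\theta^{-1/2})$, and its different outcomes have disjoint supports.

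There are $\Omega(m)$ vertices of $Z$ with $\Omega(d)$ rich couples each. For each of them, Lemma~\ref{lm:hist} with $q=\Theta(\sqrt\theta)$ and $a\ge d^{0.49}$ shows that the multiset has atoms $d^{-\Omega(\sqrt\theta)}$. Hence the probability in~\eqref{eq:goal} is at most
$$d^{O(m)}\bigl(e^{-\Omega(md)}+d^{-\Omega(m\sqrt\theta)}\bigr)\le\exp\bigl(-\Omega(s\Lambda\sqrt{\log d})\bigr).$$
This completes the proof of Theorem~\ref{thm:upper}.\qed

\section{Proof of Theorem~\ref{thm:fixed}}\label{sc:fixed}

Here $d$ is fixed. We work in the configuration model, which gives a simple graph with probability bounded away from zero. Most of the work concerns small sets.

\begin{lemma}\label{lm:small}
There are $\varepsilon,\delta>0$ such that whp, for every $U$ with $s\le\delta n$, the colouring $C_T$ is discrete, where $T=T(s)$ is the least integer with $\frac d{d-2}k^{T-2}\ge(2-\varepsilon)n\Lambda$.
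\end{lemma}

In its proof, $o(1)$ refers to $\Lambda\to\infty$. Put $\lambda=s\Lambda$ and $A=\log\Lambda$. An event is {\it negligible} if its probability is at most $e^{-C\lambda}$, for a constant $C$ as large as we wish.

\subsection{Anti-concentration of the Tree of Walks}

Fix $U$ and $u\ne v$. Choose integers $a,b$ and put $r=T-a-b$, so that
$$k^a=\Theta(\sqrt{\lambda n}/A),\qquad sk^b=\Theta(\sqrt{\lambda n}/A^2),\qquad k^r=\Theta(A^3).$$
Reveal the graph $\cK$ formed by the edges touching $B_{a-1}(\{u,v\})\cup B_{b-1}(U)$. Let $\Phi$ be the set of unpaired half-edges at its vertices. For $h\in\Phi$, let $\beta(h)\ge b$ be the distance in $\cK$ from the vertex of $h$ to $U$.

A {\it leaf} is a walk of length $a+1$ from $u$ or $v$. It has {\it type} $i\in\{0,1\}$ if its shortest extension ending in $U$ has length $T-i$. If $C_T(u)=C_T(v)$, then the isomorphism of the two trees preserves types.

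Let $F_u$ be the set of $h\in\Phi$ whose vertex is the end of exactly one walk of length at most $a$ from $\{u,v\}$, this walk starting at $u$. We identify $h$ with the corresponding leaf, and define $F_v$ similarly. A subset $F$ of $F_u$ or $F_v$ is {\it admissible} if it differs in $o(k^a)$ elements from the set of all leaves extending some family of walks of length $\lceil\log A\rceil$. Put
$$f(F)=\frac{|F|}{k^a},\qquad\sigma(F)=\sum_{h\in\Phi\setminus F:\ \beta(h)\le b+r-2}k^{-\beta(h)}\le ds.$$

\begin{lemma}\label{lm:poisson}
There is $\varepsilon'>0$ such that, if $\varepsilon$ is small enough and $F$ is admissible with $f=\Omega(1)$ and $\sigma=\Omega(s)$, then
$$\Pb(C_T(u)=C_T(v)\mid\cK)\le\exp\bigl(-(3+\varepsilon')\Lambda f\sigma/d^2\bigr).$$
\end{lemma}

\begin{proof}
Assume $F\subseteq F_u$. Divide $F$ into {\it classes} according to $\min\{\beta(h),b+r\}$. Deleting $o(k^a)$ elements, we may assume that every class has size at least $k^a/A$.

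\smallskip\noindent{\it Links.}
A {\it link} is a walk of length at most $2r$ that starts and ends with half-edges of $\Phi$ and has no inner vertex in $\cK$. We identify it with its reverse. It is {\it isolated} if its ends are at $\cK$-distance more than $r$ from each other and from the ends of all other links.

The expected number of links is at most $\lambda A^{O(1)}$. A non-isolated link belongs to a configuration of one or two links with two close ends. The expected number of these configurations is at most $A^{O(1)}(|\Phi|/n+|\Phi|^3/n^2)\le se^{-\Lambda/4}$.

For either family, with expectation bound $E$, the probability of $j$ edge-disjoint members is at most $(A^{O(1)}E)^j/j!$. Each member of a maximal disjoint subfamily is within distance $O(r)$ of only $A^{O(1)}$ links. Take $j=\lambda A^{O(1)}$ for the first family and $j=\lceil s\sqrt\Lambda\rceil$ for the second. Outside a negligible event, there are at most $\lambda A^{O(1)}$ links, and only $o(\lambda)$ of them are not isolated.

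A link of length $l$ from $h\in F$ to a half-edge $h'$ counted in $\sigma$ has {\it type} $i\in\{0,1\}$ if $a+l+\beta(h')=T-i$. If it is also isolated, we call it {\it movable}.

\smallskip\noindent{\it Numbers of movable links.}
Put $p_i=\sigma k^{T-a-i-1}/(dn)$. The {\it Poisson model} puts independent Poisson numbers of marks of type $i$, with mean $p_i$, on the elements of $F$.

Explore from each $h\in F$ in turn for $r$ rounds, stopping at the first collision. Record type $i$ at $h$ if that collision completes a link of type $i$. At most $\lambda A^{O(1)}$ half-edges of $\Phi$ are hit during the process. They form an $o(1)$ fraction of $F$ and contribute $o(s)$ to $\sigma$. So, for each $h$ still unpaired at its turn, type $i$ is recorded with conditional probability $(1+o(1))p_i$.

Consequently, any given record with $j$ entries has probability at most $e^{o(\lambda+j)}$ times its probability in the Poisson model. In particular, we may assume $j=O(\lambda)$. Every movable link is recorded, since any other collision would produce a second link at $h$. All but $o(\lambda)$ recorded links are movable.

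Let $\mathbf n_i$ list the numbers of movable links of type $i$ in the classes. Summing over the $o(\lambda)$ discrepancies, we find that each value of $(\mathbf n_0,\mathbf n_1)$ has probability at most $e^{o(\lambda)}$ times its Poisson probability. There are only $e^{o(\lambda)}$ values.

\smallskip\noindent{\it Positions of movable links.}
Consider the permutations of $F$ that preserve the classes, fix the ends of all non-movable links, and keep the movable links isolated. Condition on the pairing up to these permutations. Only an $o(1)$ fraction of each class is forbidden to each movable link. So every placement of these links has probability at most $e^{o(\lambda)}$ times its probability under independent uniform placement within the classes.

A walk of length at most $T$ from $\{u,v\}$ to $U$ stays in $\cK$ for its first $a$ and its last $b$ steps. If it uses an isolated link, it therefore uses no other link. A movable link of type $i$ gives type $i$ to its own leaf $h$. Walks that traverse it towards $h$ depend on its position only through the class of $h$. Walks that traverse it away from $h$, but extend a different leaf, have length at least $T-i+1$.

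It follows that the leaves of type $1$ are a fixed set together with the positions of the movable links of type $1$. Given these positions, the same is true for type $0$.

\smallskip\noindent{\it Comparing the two trees.}
Call a walk of length $\ell$ a {\it unit} if it extends a walk from the family in the definition of admissibility. Let $N$ be the number of units and put $\nu=k^{a+1-\ell}p_0$. We choose $\ell$ so that $\nu\in[\nu_0,k\nu_0]$, for a constant $\nu_0$ specified below. Then $N=\Theta(\lambda)$ and
\begin{equation}\label{eq:intensity}
N\nu=(1+o(1))|F|p_0\ge(2-\varepsilon-o(1))k(k-1)\Lambda f\sigma/d^2.
\end{equation}
An isomorphism of the trees has at most $e^{o(\lambda)}k!^{N/(k-1)}$ possible restrictions to the units. Fix one.

For each unit and type we use a statistic: either the number of leaves of that type below the unit, or the multiset of these numbers over its $k$ children. Place the links of type $1$ first, and then those of type $0$. At each stage the statistics must take prescribed values. Suppose that $Q$ bounds the product of the largest atoms of the two statistics in the Poisson model, for a unit whose leaves all lie in $F$, allowing arbitrary fixed shifts of the counts. All but $o(N)$ units have a $1-o(1)$ fraction of their leaves in $F$.

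Independent uniform placement is exactly the Poisson model conditioned on $\mathbf n_0,\mathbf n_1$. The two preceding steps therefore bound the required probability by
$$e^{-N(G-o(1))},\qquad\text{where }\ G=\log\frac1Q-\frac{\log k!}{k-1}.$$
By~\eqref{eq:intensity}, it remains to check that
\begin{equation}\label{eq:numeric}
G>\frac{3\nu}{2k(k-1)}\qquad\text{for all }\nu\in[\nu_0,k\nu_0].
\end{equation}
The two counts have means $\nu$ and $\nu/k$. We use the inequality $k!^{1/(k-1)}\le(k+2)/2$, and the fact that a Poisson variable of mean $\nu$ has atoms at most $(2e\nu)^{-1/2}$.

If $k=2$, take $\nu_0=1$ and use the counts. Then $Q=\nu e^{-3\nu/2}$, and
$$G=3\nu/2-\log(2\nu)\ge(3/2-2/e)\nu>3\nu/4.$$

If $3\le k\le1000$, take $\nu_0=\sqrt k(k+2)/8$ and use the counts. Then $G\ge\log(e\nu/(2\nu_0))$. By concavity it suffices to check the endpoints, where~\eqref{eq:numeric} follows from
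$$\log\frac e2>\frac{3(k+2)}{16\sqrt k(k-1)},\qquad\log\frac{ek}2>\frac{3\sqrt k(k+2)}{16(k-1)}.$$
The first right-hand side is at most $0.28$. The second is at most $0.47\sqrt k$ for $k\le25$, and at most $0.211\sqrt k$ for $k\ge25$. Both inequalities follow.

If $k>1000$, take $\nu_0=5k$ and use only the multiset for type $0$. When $\nu\le k^2$, Lemma~\ref{lm:hist} with $q=5$ and $a=\lfloor k/10\rfloor$ gives $G>5$, while the right-hand side of~\eqref{eq:numeric} is less than $2$. When $\nu>k^2$, the choice $q=10$ and $a=\lfloor k/20\rfloor$ gives $G>17$, while the right-hand side is less than $8$.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:small}}

Put $\rho=\lceil2\log_k\Lambda\rceil$ and $j_0=a-b$, so that $k^{j_0}=\Theta(sA)$. We give a set of $x$ vertices at depth $j$ of a breadth-first search the {\it weight} $x/k^{j-1}$. A search tree without collisions has weight $d$. A collision at depth $i$ removes weight at most $k^{-i}$ on each of its two sides.

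Binomial tail bounds and a union bound show that whp the following hold for all $u,v$ and all $U$ with $s\le\delta n$.
\begin{itemize}
\item[(B1)] The search from $\{u,v\}$ has at most two collisions in its first $\frac1{10}\log_kn$ rounds, and $O(k^{2i}/n+\log n)$ collisions in round $i\le a$.
\item[(B2)] The search from $U$ has at most $1.1s$ collisions in its first $\rho$ rounds.
\item[(B3)] For all $U'\subseteq U$ and $Y\subseteq\{u,v\}$, the search from $U'\cup B_{j_0}(Y)$ has at most $\lambda A^{O(1)}$ collisions in its first $b+r$ rounds.
\end{itemize}
Let $2-\chi$ be the number of collisions in the first $10\rho$ rounds of the search from $\{u,v\}$. By (B1), $\chi\in\{0,1,2\}$, the sets $F_u$ and $F_v$ are admissible, and one of them, say $F_u$, has $f\ge d-2+\chi-o(1)$.

We next bound $\sigma$. Suppose that $W$ vertices are at distance exactly $\rho$ from $U'\subseteq U$ and at distance more than $j_0+\rho$ from $Y\subseteq\{u,v\}$. Then
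\begin{equation}\label{eq:sigma}
\sigma(F)\ge W/k^{\rho-1}-o(s)\qquad\text{whenever }F\subseteq\textstyle\bigcup_{y\in Y}F_y.
\end{equation}
To see this, put $j=b+r-2$. By (B3), vertices of total weight at least $W/k^{\rho-1}-o(s)$ lie outside $\cK$, at distance exactly $j$ from $U'$ and more than $j_0+j$ from $Y$. A shortest path from $U'$ to such a vertex leaves $\cK$ through a half-edge $h$ with $b\le\beta(h)<j$. We have $h\notin F$, since otherwise the vertex would be within distance $a+j-b$ of $Y$. Each $h$ accounts for weight at most $k^{-\beta(h)}$, which proves~\eqref{eq:sigma}.

Let $H\subseteq\cK$ consist of the edges touching $B_{j_0+10\rho-1}(\{u,v\})\cup B_{\rho-1}(U)$. Let $c$ be the number of tree components of $H$ that avoid $u$ and $v$. The expected number of triples $(U,u,v)$ with given $s,\chi,c$ is at most
\begin{equation}\label{eq:cost}
\exp\bigl((c+\chi)\Lambda+o(\lambda)\bigr).
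\end{equation}
Indeed, first reveal the ball around $\{u,v\}$. The given value of $\chi$ has probability at most $(\Lambda^{O(1)}/n)^{2-\chi}$. Then choose $U$ at random and reveal the rest of $H$. At least $s-c$ of these $s\Lambda^{O(1)}$ steps must put a vertex of $U$ in the ball or produce a collision, and each does so with probability at most $s\Lambda^{O(1)}/n$. Multiplying by $n^2\binom ns$ gives~\eqref{eq:cost}.

By Lemma~\ref{lm:poisson} and~\eqref{eq:cost}, it suffices to find an admissible $F$ with
$$(3+\varepsilon')f\sigma/d^2\ge c+\chi+\Omega(s).$$
Put $\gamma=1/(6d^2)$. There are three cases.

Suppose that $c+\chi\le\gamma s$. By (B2) and~\eqref{eq:sigma}, $\sigma(\varnothing)\ge s/2$. Split $F_u$ into two admissible sets of almost equal size. One of them has $\sigma\ge s/4$, and hence $3f\sigma/d^2\ge2\gamma s$.

Suppose that $c+\chi>\gamma s$ and $c\ge1$, so that $c=\Omega(s)$. Each of the $c$ tree components contains at least $dk^{\rho-1}$ vertices at distance $\rho$ from $U$. By~\eqref{eq:sigma}, $\sigma(F_u)\ge dc-o(s)$. Since $d\ge3$,
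$$3f\sigma/d^2\ge3c(d-2+\chi)/d-o(s)\ge c(1+\chi)-o(s)\ge c+\chi-o(s).$$

In the remaining case $c=0$, $\chi\ge1$, $s=O(1)$ and $j_0\le\rho$. In a simple graph, a collision within one search tree has depth at least $1$, and so removes weight at most $2/k\le d/3$. Hence both $F_u$ and $F_v$ have $f\ge d-o(1)$ if $\chi=2$, and $f\ge2d/3-o(1)$ if $\chi=1$. Choose $w\in U$.

If $\dist(w,y)>3\rho$ for some $y\in\{u,v\}$, then (B2) for $\{w\}$ and~\eqref{eq:sigma} give $\sigma(F_y)\ge2d/3-o(1)$. Thus $3f\sigma/d^2\ge\chi-o(1)$. Otherwise $\chi=1$ and the only early collision joins the trees of $u$ and $v$. Then $B_\rho(w)$ is a tree and $\sigma(\varnothing)\ge d-o(1)$. One of the disjoint sets $F_u,F_v$ has $\sigma\ge d/2-o(1)$, and so $3f\sigma/d^2\ge1-o(1)$.\qed

\subsection{Large Colour Class}\label{sc:fixed-large}

Let $\delta$ be as in Lemma~\ref{lm:small} and let $\delta'\ll\delta$. We claim that whp, whenever $s>\delta n$, some $C_t$ with $t\le\lceil1/\delta\rceil$ has a union of classes of size in $[\delta'n,\delta n]$. By Lemma~\ref{lm:small}, CR then finishes in $\log_kn+O(1)$ rounds. Together with Lemma~\ref{lm:small} for $s\le\delta n$, this proves Theorem~\ref{thm:fixed}.

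Suppose that there is no such union. Then in each of these colourings, the classes of size at most $\delta n$ cover fewer than $\delta'n$ vertices. The number of larger classes is non-decreasing and lies in $[2,1/\delta]$, so it is unchanged in some round. We obtain a partition $V_1\sqcup\ldots\sqcup V_q$, with $q\ge2$ and $|V_i|=\pi_in\ge\delta n$, such that all but $\delta'n$ vertices of $V_i$ have the same vector $\mathbf d_i$ of degrees into the parts.

Let $H$ denote entropy, and put $H_0=H(\pi)$ and $H_1=\sum_i\pi_iH(\mathbf d_i/d)$. The edge distribution is symmetric, so $H_1\le H_0+o_{\delta'}(1)$. Choose the partition, choose for each half-edge the part of its partner, and then choose the pairing. The expected number of such partitions is at most $e^{(\Psi+o_{\delta'}(1))n}$, maximised over $\pi$ and the $\mathbf d_i$, where
$$\Psi=H_0+\sum_i\pi_i\log\binom d{\mathbf d_i}-\frac d2(H_0+H_1).$$
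The logarithm of the multinomial coefficient is the entropy of a random word with letter counts $\mathbf d_i$. The last letter is determined by the others, and the first two are dependent unless the word is constant. So this entropy is at most $(d-1-\gamma)H(\mathbf d_i/d)$, for some $\gamma=\gamma(d)>0$. Therefore
$$\Psi\le-(d/2-1)(H_0-H_1)-\gamma H_1\le-\min\{1/2,\gamma\}H_0+o_{\delta'}(1).$$
As $H_0$ is bounded below in terms of $\delta$, the claim follows.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sc:lower}

If a single vertex $w$ is given its own colour, then the $C_2$-colour of a non-neighbour of $w$ is determined by its codegree with $w$. By (P3) and the pigeonhole principle, $R(\Gn)>2$. So assume that $a:=T-2\ge1$.

We construct a set $U$ such that, on a ball of radius $a$, the $C_2$-colour is a function of the $C_1$-colour. We first design a random target colouring that would appear after a small rearrangement of the edges. A planting lemma then shows that one of the possible targets needs no rearrangement.

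\subsection{A Planting Lemma}

Let $\mathcal H$ be a simple bipartite graph between at most $n$ {\it rows} and at most $n$ {\it columns}. Each row $i$ has a parameter $D_i\ge1$ that bounds the degrees of the adjacent columns. A vector $(N_1,N_2,N_3)$ with sum $N$ is {\it balanced} for row $i$ if
$$N\ge D_i\log^4n\qquad\text{and}\qquad|3N_j/N-1|\le(D_i\log^3n)^{-1/2}\quad(j=1,2,3).$$
Independently for each row, label its edges by $1,2,3$ uniformly at random, subject to a given balanced vector of counts. Some columns are {\it live}, and at most half of the edges of each row go to live columns.

A {\it demand} consists of a set $\mathcal A$ of live columns, a partition of the edges from each row to $\mathcal A$ into {\it cells}, and a balanced vector for each cell. A labelling {\it meets} the demand if these vectors are its label counts on the cells.

\begin{lemma}\label{lm:plant}
Suppose that a probability distribution on demands satisfies $\Pb(\mathcal J\subseteq\mathcal A)\le(12\log^{-3}n)^{|\mathcal J|}$ for every set $\mathcal J$ of columns. Then whp the random labelling meets some demand in its support.
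\end{lemma}

We prove this lemma in Section~\ref{sc:plant}.

\subsection{The Target Colouring}

Put
$$p=\log^{-3}n,\quad\theta=\lfloor pd\rfloor,\quad P=\lceil\sqrt\theta\log n\rceil,\quad\eta=\log^{-C_1}n,\quad\kappa=d^{a+1}/n+\log n,$$
where $1\ll C_1\ll C$. The notation $\tO$ hides powers of $\log n$ that do not depend on $C_1$ or $C$. By assumption, $\kappa\le2\sqrt d/\log^{C/2-1}n$.

Fix $u\ne v$, and write $S_j=S_j(\{u,v\})$, $X=B_a(\{u,v\})$ and $X^-=X\setminus S_a$. Reveal the edges touching $X^-$. Put each $x\in S_a$ in its own {\it sphere triple}, with {\it head} $x$ and two ordered {\it satellites} outside $X$. Divide all but at most two of the other vertices outside $X$ into {\it ordinary triples}.

A {\it private child} of $x\in S_j$ is a vertex of $S_{j+1}$ whose only neighbour in $S_j$ is $x$. Since $|X|\le3d^a$ and $d^2/n\le\kappa$, Lemma~\ref{lm:expose} bounds each of the following counts by a sum of binomial variables of mean $O(\kappa)$. Hence whp:
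\begin{itemize}
\item[(L1)] every $x\in X^-$ has only $O(\kappa)$ neighbours that are not its private children;
\item[(L2)] every $y\notin X^-$ has $O(\kappa)$ neighbours in $X$ and in the sphere triples;
\item[(L3)] for any $y,y'\notin X^-$, only $O(\kappa)$ triples receive two different edges from $\{y,y'\}$.
\end{itemize}

We identify $C_1(y)$ with $(\mathbf 1_U(y),g(y))$, where $g(y)=|N(y)\cap U|$. The {\it palette} is $\Pi=\{0,1\}\times\{\theta-P,\ldots,\theta+P\}$. Put $\alpha_*=(0,\theta)$. Every triple will be contained in $U$ or disjoint from it, and the leftover vertices stay outside $U$.

\paragraph{Ordinary triples.}
Each ordinary triple receives an independent {\it role}. It is randomly ordered into a head and two satellites. It is {\it absorbing} with probability $\eta$ and {\it free} otherwise, and independently it is {\it live} with probability $1/3$.

A live free triple joins $U$ with probability $3p$. A live absorbing triple is {\it active} with probability $6p$. Its head then receives a uniformly random target colour from $\Pi$, and the triple joins $U$ if the first coordinate is $1$. The heads of all other absorbing triples receive the target $\alpha_*$. No other ordinary triple joins $U$. We call all these data the {\it state} of the triple. Each ordinary triple lies in $U$ with probability exactly $p$.

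The target colour of a vertex in a free triple, or of a leftover vertex, is its actual $C_1$-colour. Consider an absorbing or sphere triple whose head has target $(\iota,c)$, and let $t$ be the sum of $g$ over the triple. Its satellites receive the targets $(\iota,\lfloor(t-c)/2\rfloor)$ and $(\iota,\lceil(t-c)/2\rceil)$.

Let $\pi_\alpha$ be the probability that a vertex of an ordinary triple has target $\alpha$, if the three values of $g$ are replaced by independent $\Bin(d,p)$ variables. Then $\pi(\Pi)=1-n^{-\omega(1)}$. For $\alpha\in\Pi$ we have $\pi_\alpha\ge\eta/\tO(\sqrt d)$, and $\pi_\alpha=\tO(d^{-1/2})$ unless $\alpha=\alpha_*$. For each $c$ with $|c-\theta|\le P$, fix integers
$$h^c_\alpha=d\pi_\alpha+O(1)\quad(\alpha\in\Pi)$$
with total $d$, such that those with $\alpha\in\{1\}\times\mathbb Z$ have total $c$. All these integers are much larger than $\kappa$.

\paragraph{The ball.}
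Give $u$ and $v$ the target $\alpha_*$, and proceed layer by layer. The vertices of $S_{j+1}$ that are not private children receive independent targets, with first coordinate $1$ with probability $p$ and with uniform second coordinate. Then, for each $x\in S_j$ with target $(\iota,c)$, colour its private children uniformly at random subject to the targets on $N(x)$ having histogram $h^c$. This is possible by (L1).

A vertex of $X$, together with its triple if it has one, joins $U$ when its target has first coordinate $1$. Given the earlier layers and the non-private vertices, a private child joins $U$ with probability $p\pm\tO(d^{-1/2})$. It receives any given $\alpha\ne\alpha_*$ with probability $\tO(d^{-1/2})$.

Fix a graph satisfying (L1)--(L3). By Chernoff's bound, whp $|g(y)-\theta|\le P/4$ for all $y\notin X^-$. Then all targets lie in $\Pi$.

\begin{claim}\label{cl:conc}
Whp, for all $x\in S_a$ and $\alpha\in\Pi\setminus\{\alpha_*\}$, the number of neighbours of $x$ with target $\alpha$ is $d\pi_\alpha\pm\tO(d^{1/4})$.
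\end{claim}

\begin{proof}
By (L2) and Chernoff's bound, the neighbours in $X$ and the leftover vertices contribute $\tO(1)$. Split the other neighbours into three sets, none of which contains two vertices of one triple, and consider one of the sets.

Let $I_y$ indicate that $y$ has target $\alpha$. For $y$ in an ordinary triple, let $\pi_y$ be the probability defining $\pi_\alpha$, conditioned on the state of that triple. For a satellite in a sphere triple put $\pi_y=0$. The $\pi_y$ are independent and lie in $[0,1]$. So their sum is within $\tO(d^{1/4})$ of its mean, and the three means add up to $(d-O(\kappa))\pi_\alpha$. It remains to bound $\sum_y(I_y-\pi_y)$.

Put $r=2\lceil2\log n\rceil$ and consider at most $r$ distinct vertices $y$. Condition on the targets in $X$, on the states of their triples, and on the states of all ordinary triples that receive at least two edges from those triples. By (L2) and (L3), each of the chosen triples sends $\tO(\kappa)$ edges to vertices whose membership in $U$ is now known. Its other edges go to separate, independent triples. Thus the $I_y$ are conditionally independent. For the head of an absorbing triple, $I_y=\pi_y$. Otherwise $I_y$ indicates that a shifted binomial variable takes one of at most two values. Hence all conditional absolute moments of $I_y-\pi_y$ are $\tO(d^{-1/2})$.

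Let $y$ lie in an ordinary triple. The shift counts how many of $N'=\tO(\kappa)$ known edges end in $U$. By Hoeffding's inequality, with and without replacement, it equals $pN'\pm\tO(\sqrt\kappa)$, except with probability $e^{-\log^3n}$. Consecutive point probabilities of $\Bin(N,p)$ differ by $O(1/(pN))$. Comparing the shift with $\Bin(N',p)$, we see that the conditional mean of $I_y-\pi_y$ is $\tO(\sqrt\kappa/d)=\tO(d^{-3/4})$ in absolute value.

Expand the $r$th moment of the sum according to the at most $r^r$ patterns of repeated indices. An index occurring once contributes $\tO(d\cdot d^{-3/4}+\kappa d^{-1/2})=\tO(d^{1/4})$, and a repeated index contributes $\tO(d^{1/2})$. The moment is therefore $\tO(d^{1/4})^r$. Markov's inequality gives failure probability $O(n^{-4})$, which suffices for the union bound.
\end{proof}

\subsection{Realising the Target}

An edge between two triples is {\it single} if it is the only edge between them. We define $\mathcal H$ as the disjoint union of two bipartite graphs.
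\begin{itemize}
\item[(I)] The rows are the absorbing triples, the columns are the free triples, and the edges are the single edges between them. Take $D_i=6\eta d$.
\item[(II)] The rows are the sphere triples, the columns are the heads of absorbing triples, and the edges are the single edges between them. Take $D_i=O(\kappa)$, using (L2).
\end{itemize}
A column is live if its triple is live. The label of an edge says which vertex of its row is the endpoint.

Condition on the roles, on the label counts of the rows, and on all of $\Gn$ except the labels. Every labelling with these counts gives a $d$-regular graph with the same edges at $X^-$. So the rows are labelled independently and uniformly. Moreover, neither $U$ nor the targets depend on the labels. This is because each triple lies inside or outside $U$, so relabelling preserves $g$ on free triples and the sum of $g$ over any triple.

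Let $\mathcal A$ consist of the free triples in $U$ and the heads of active triples. In a row of kind (I), all edges to $\mathcal A$ form one cell. In a row of kind (II), there is one cell for each target colour of the heads. By (L2), (L3) and Chernoff's bound, whp the $D_i$ bound the column degrees, at most half of the edges of each row go to live columns, and each label occurs
\begin{itemize}
\item $(1-\eta)d\pm\tO(\sqrt d)$ times in a row of kind (I), and $(1-\eta)pd\pm\tO(\sqrt d)$ times in its cell;
\item $\eta d/3\pm\tO(\sqrt d)$ times in a row of kind (II), and $2\eta pd/(3|\Pi|)\pm\tO(d^{1/4})$ times in each of its cells.
\end{itemize}
All vectors within error bounds of these orders are balanced. For kind (I) this holds because $C_1$ is large. For kind (II) it holds because $\kappa/(\eta^2\sqrt d)$ is at most an arbitrarily large negative power of $\log n$.

Call an outcome of the random choices {\it feasible} if there are balanced vectors for the cells which force two properties: $C_1$ equals the target colouring, and every $x\in X$ has histogram $h^{g(x)}$ on its neighbourhood. Feasibility does not depend on the actual labels. We use those labels only to show that it holds whp.

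In a cell of kind (I), change the actual counts by at most $2P=\tO(\sqrt d)$ so that the three values of $g$ become their targets.

Now consider a sphere triple whose head $x$ has target $(\iota,c)$. For each $\alpha\ne\alpha_*$, move edges of the cell of $\alpha$ between $x$ and its first satellite until $x$ has exactly $h^c_\alpha$ neighbours with target $\alpha$. By Claim~\ref{cl:conc}, only $\tO(d^{1/4})$ edges move in each cell. The count for $\alpha_*$ is then correct because $x$ has degree $d$, and $g(x)=c$ by the choice of $h^c$. Next move at most one edge between the two satellites in each of the $2P+1$ cells with first coordinate $1$, so that the second satellite attains its target. The first satellite then attains its target too, since the sum of $g$ over the triple is fixed.

All the resulting vectors are balanced, and the vertices of $X^-$ have the required properties by construction. Thus the outcome is whp feasible.

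Consequently, whp our conditioning leaves feasibility with probability at least $1/2$. Given the roles, the columns enter $\mathcal A$ independently with probability at most $6p$. Conditioning on feasibility therefore gives a distribution on demands as in Lemma~\ref{lm:plant}, and whp $\Gn$ itself meets one of them.

For the corresponding set $U$, the $C_2$-colour is a function of the $C_1$-colour on $X$. By induction on $j$, the $C_{2+j}$-colour is a function of the $C_1$-colour on $B_{a-j}(\{u,v\})$. Since $u$ and $v$ both have colour $\alpha_*$, we get $C_T(u)=C_T(v)$. The initial colouring is non-trivial because $u\notin U$ and $g(u)=\theta>0$.\qed

\section{Proof of Lemma~\ref{lm:plant}}\label{sc:plant}

A random subset $Y$ of a finite set is {\it $q$-spread} if $\Pb(W\subseteq Y)\le q^{|W|}$ for every $W$. We use the following consequence of~\cite[Theorem 1.1]{FKNP}.

\begin{theorem}[\cite{FKNP}]\label{thm:FKNP}
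There is an absolute constant $K$ with the following property. If $Y$ is $q$-spread and always has at most $n$ elements, where $n\ge2$, then a binomial random subset of density $\min\{1,Kq\log n\}$ contains a possible value of $Y$ with probability at least $1/2$.
\end{theorem}

Write $E(z)$ for the set of edges at a column $z$.

\paragraph{A spread measure.}
Sample a demand, and then a uniformly random labelling $\zeta$ of the edges at $\mathcal A$ that meets it. For an edge $e$ in a cell with vector $(N_1,N_2,N_3)$, put $b_e(j)=3N_j/N$.

The labels at one column $z$ are independent, because they lie in different rows. By balance, $\sum_{e\in E(z)}\max_j|b_e(j)-1|^2\le\log^{-3}n$. Hoeffding's inequality shows that whp
\begin{equation}\label{eq:typical}
\prod_{e\in E(z)}b_e(\zeta_e)\le2\qquad\text{for all }z\in\mathcal A.
\end{equation}

Consider $j$ specified edges of a cell and a labelling of them with counts $(j_1,j_2,j_3)$. Its probability is
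\begin{equation}\label{eq:falling}
\frac{\prod_i(N_i)_{j_i}}{(N)_j}\le\prod_i\Bigl(\frac{N_i}N\Bigr)^{j_i}\exp\Bigl(O\Bigl(\frac{j\log N}N\Bigr)\Bigr).
\end{equation}
To verify this, put $\psi(x)=\int_0^x\log(1-t)\,dt$. Comparing sums with integrals gives
$$0\le\log\bigl((N)_j/N^j\bigr)-N\psi(j/N)\le O(j\log N/N),$$
and similarly for each $N_i$. Since $\psi$ is concave, $\sum_iN_i\psi(j_i/N_i)\le N\psi(j/N)$, and~\eqref{eq:falling} follows.

By balance, the error factors in~\eqref{eq:falling} multiply to at most $2$ per column. Condition on~\eqref{eq:typical}. For any set $\mathcal J$ of columns and any labelling $\omega$ of their edges, we then have
$$\Pb(\mathcal J\subseteq\mathcal A\text{ and }\zeta\text{ extends }\omega)\le\prod_{z\in\mathcal J}\frac{100\log^{-3}n}{3^{|E(z)|}}.$$
Pad the labels at each column with independent uniform ones, so that they form an element $\zeta_z$ of $\Omega=\{1,2,3\}^n$. The random set $Y=\{(z,\zeta_z):z\in\mathcal A\}$ is $(100\log^{-3}n/|\Omega|)$-spread.

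Apply Theorem~\ref{thm:FKNP} to $\Omega(\log^2n)$ independent binomial subsets. It follows that whp a binomial subset of $\{\text{live columns}\}\times\Omega$ of density $1/(2|\Omega|)$ contains a possible value of $Y$.

\paragraph{One element per column.}
Following McDiarmid~\cite{McD}, we change the model one column at a time. In the new model, a live column $z$ {\it offers} one uniform element of $\Omega$ with probability $1/2$, and otherwise offers nothing.

Each value of $Y$ uses $z$ at most once. So, given the other columns, success is either certain or equivalent to hitting some set $W\subseteq\Omega$ at $z$. The new model hits $W$ with probability $|W|/(2|\Omega|)$, and the binomial model does so with at most this probability. Hence whp the offers contain a possible value of $Y$.

\paragraph{Coupling with the labelling.}
Reveal the actual labels at the live columns one column at a time. Given the past, the labels at $z$ are independent, and an edge $e$ has label $j$ with probability $b'_e(j)/3$, the proportion of that label among the unrevealed edges of its row. At least half of each row is always unrevealed. By hypergeometric tail bounds and balance, whp at all times $|b'_e(j)-1|=O((D_i\log^3n)^{-1/2})$ for every unrevealed edge $e$ of every row $i$.

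Under this condition, Hoeffding's inequality gives $\prod_{e\in E(z)}b'_e(\omega_e)\ge1/2$ for all but an $n^{-\omega(1)}$ fraction of the labellings $\omega$ of $E(z)$. Each such $\omega$ is at least as likely to be the actual labelling as it is to be offered. We can therefore couple the two processes, keeping the offers independent, so that whp every offer agrees with the actual labels of its column. The actual labelling then meets a demand in the support.\qed

\end{document}
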